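\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{The Holographic Fermion Self-Energy Across the Transition in Dilaton Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a charged fermion in extremal dilaton black branes near the line where the inverse dynamical exponent $\ep=1/z$ changes sign. Iizuka, Kundu, Narayan and Trivedi found a Fermi liquid for $\ep>0$, a self-energy $\om^{2\eta}$ at $\ep=0$, and a non-zero width at zero frequency for $\ep<0$. We prove a single formula for the complex self-energy which holds through this transition. Its relative error vanishes as $\om$ and $\ep$ tend to zero, with no relation assumed between them. In this formula $\eta$ is replaced by an exponent that runs with frequency. The zero-frequency width turns on with an essential singularity, $\exp[-(2\eta+o(1))/|\ep|]$. For $2\eta<1$ the residue and Fermi velocity of the Fermi liquid also vanish with an essential singularity. For $2\eta>1$ quasi-particles persist on the incoherent side, down to an exponentially small energy which we determine.
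\end{abstract}

\tableofcontents

\section{Introduction}

Gauge/gravity duality provides tractable examples of fermions at finite density in contact with a strongly coupled bath. In the extremal Reissner--Nordstr\"om brane the boundary two-point function has Fermi surfaces, and the self-energy near them scales as $\om^{2\eta}$ with a continuously variable exponent \cite{early,FLMV}. That background has a ground state entropy, which can be removed by adding a dilaton \cite{GR,CGKKM}.

Iizuka, Kundu, Narayan and Trivedi \cite{IKNT} showed that the fermionic response of the dilatonic branes is controlled by the sum $\beta+\gamma$ of two near-horizon exponents. For $\beta+\gamma>1$ there are quasi-particles with an exponentially small width. For $\beta+\gamma=1$ the self-energy is a power of $\om$. For $\beta+\gamma<1$ a width remains at $\om=0$. Each statement is obtained by sending $\om\to0$ in a fixed background. This limit does not commute with $\beta+\gamma\to1$, so the three statements do not determine what happens at the transition. In \cite{IKNT} the transition was described by adding an undetermined constant to the critical self-energy.

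In this paper we calculate the self-energy $\Sigma$ uniformly through the transition. Let $\ep=(\beta+\gamma-1)/(2\gamma-1)$, and let $\kappa$ be the momentum, normalised so that at $\ep=0$ it equals $\eta$ on the Fermi surface. We prove that
\be\label{intro}
\im\Sigma\simeq\frac{\pi\nu^{2\nu}e^{-2\nu}}{\Gamma(\nu+\frac12)^2}\,
\exp\Big[-\frac{2}{\ep}\,(c_\ep\nu-\kappa)\Big],
\qquad
\nu=\kappa\Big(\frac{\kappa}{|\om|}\Big)^{\ep/(1-\ep)},
\ee
where $c_\ep=1+O(\ep)$ is a ratio of Gamma functions. We also obtain $\re\Sigma$. The three behaviours of \cite{IKNT} correspond to $\nu\to\infty$, $\nu$ constant and $\nu\to0$. The formula fixes the undetermined width. It also shows that a constant plus the critical power law underestimates the damping near the transition by an exponentially large factor.

Several earlier works are close to ours. Faulkner and Polchinski \cite{FP} estimated the WKB exponent in Lifshitz geometries. They showed how it crosses over to a power law at large positive $z$, and theirs is the closest precursor of (\ref{intro}). The exponent at fixed $z>1$ was studied further in \cite{KKL}, and for fermions by Kim and Liu \cite{KL}. Their WKB calculation includes the prefactor but does not give the real part. The Gamma function form of the self-energy at $z=\infty$ appears in \cite{FLMV} and, for a dilatonic brane, in \cite{GRen}. Iqbal, Liu and Mezei \cite{ILM} found exponentially heavy quasi-particles at large $z$; see also \cite{HHV}. Those belong to a dense family of Fermi surfaces for which the infrared exponent is imaginary, whereas ours arise at an isolated Fermi surface with real $\eta$. Mathematically, $\Sigma$ is a Weyl function, and its asymptotics at threshold belong to a subject that is well developed for a fixed power law; see for example \cite{math}. What we add is a formula with a relative error uniform in $\ep$, valid for both signs of $\ep$ and for both parts of $\Sigma$, together with the critical behaviour that follows from it.

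In \S2 we describe the backgrounds and state our assumptions. In \S3 we state and prove the formula and apply it to the two sides of the transition. We summarise in \S4. Appendices A--C contain the estimates used in \S3. Appendix D gives explicit backgrounds, with Fermi surfaces, which satisfy all the assumptions.

\section{The Dilaton Gravity System}

\subsection{The Solutions}

The Lagrangian is $\mathcal R-2(\nabla\phi)^2-f(\phi)F^2-V(\phi)$, with $f\to e^{2\alpha\phi}$ and $V\to V_0e^{2\delta\phi}$ in the direction in which the dilaton runs. The extremal branes have a gauge potential $A_t(r)$ and a metric
\be
ds^2=-a^2dt^2+\frac{dr^2}{a^2}+b^2d\vec X^2 .
\ee
We take them to approach $AdS_4$ of unit radius as $r\to\infty$. Near the horizon $r=0$ \cite{CGKKM,IKNT},
\be\label{nh}
a=C_ar^\gamma\big(1+O(r^n)\big),\qquad b=C_br^\beta\big(1+O(r^n)\big),\qquad A_t=O(r^{2\beta+2\gamma-1}),
\ee
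where $n>0$ accounts for the corrections which lead to $AdS_4$, and
\be
\beta=\frac{(\alpha+\delta)^2}{4+(\alpha+\delta)^2},\qquad
\gamma=1-\frac{2\delta(\alpha+\delta)}{4+(\alpha+\delta)^2}.
\ee
Acceptable solutions have $\gamma>\beta$ and $2\gamma>1$. We measure the distance from the transition by
\be
\ep=\frac1z=\frac{\beta+\gamma-1}{2\gamma-1}=\frac{\alpha^2-\delta^2}{4+(\alpha-3\delta)(\alpha+\delta)} .
\ee
We study the branch $\alpha=\delta$, $0<\alpha^2<1$, of the locus $\ep=0$. On it the entropy vanishes and $0<\beta<\frac12<\gamma<1$. The other branch, $\alpha=-\delta$, is $AdS_2\times R^2$ and will not be considered.

\subsection{Assumptions on the Solutions}

Define the tortoise coordinate and the local speed of light by
\be
x=\int_r^\infty\frac{dr}{a^2},\qquad v=\frac ab .
\ee
The boundary is at $x=0$ and the horizon at $x=\infty$. We consider a family of backgrounds labelled by $\ep$ in a compact interval. We assume that $a$, $v$ and $A_t$ are continuous in $(x,\ep)$, and that
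\begin{align}
|a-1/x|+|v|+|A_t|&\le C &&(0<x\le1),\label{A1}\\
|v-v_0x^{\ep-1}|+|a|+|A_t|&\le Cx^{-1-p} &&(x\ge1).\label{A2}
\end{align}
Here $C$ and $p>0$ are independent of $\ep$, and $v_0>0$ is continuous in $\ep$. No bounds on derivatives are needed.

The first condition expresses the $AdS_4$ asymptotics. The second follows from (\ref{nh}). Indeed, decreasing $n$ if necessary so that $n<2\gamma-1$, we have $x^{-1}=(2\gamma-1)C_a^2r^{2\gamma-1}(1+O(r^n))$. Hence
\be
v=v_0x^{\ep-1}\big(1+O(x^{-\frac{n}{2\gamma-1}})\big),\qquad
a=O(x^{-1-\frac{1-\gamma}{2\gamma-1}}),\qquad
A_t=O(x^{-1-\frac{2\beta}{2\gamma-1}}).
\ee
So (\ref{A2}) holds near any point of the line $\alpha=\delta$, provided (\ref{nh}) holds uniformly there. It also holds for every individual background with $\beta+\gamma<1$ and $\beta>0$.

\section{Fermionic Two Point Function}

Consider a Dirac fermion of charge $q$ and mass $|m|<\frac12$. In the conventions of \cite{IKNT}, the two-component spinor $\psi=(y_+,z_-')$ satisfies
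\be\label{dirac}
\partial_x\psi=\big[kv\,\sigma_1-ma\,\sigma_3-(\om+qA_t)J\big]\psi,\qquad J=i\sigma_2 .
\ee
The in-going solution is the one whose direction tends to $(1,-i)$ as $x\to\infty$. It exists and is unique up to scale for real $\om\neq0$ (Appendix B). At the boundary $x^{m\sigma_3}\psi\to(C_1,C_2)$, and the retarded function is $G\equiv G_{R22}=-C_2/C_1$. The substitution $\psi\to J\psi$ shows that the other component is $-1/G$ evaluated at mass $-m$. We therefore take $k$ in a compact set $K\subset(0,\infty)$. Constants $C,c>0$, and those implied by $O(\cdot)$, are uniform in $k\in K$ and in $\ep$.

For $x\ge1$ the equation takes the form
\be\label{split}
\partial_x\psi=\big[\kappa x^{\ep-1}\sigma_1-\om J+R(x)\big]\psi,\qquad \kappa=v_0k,\qquad |R|\le Cx^{-1-p},
\ee
with $R$ real, traceless and independent of $\om$. Put
\be
S(x)=\kappa\,\frac{x^\ep-1}{\ep}\quad(x\ge1),\qquad S(x)=0\quad(x\le1).
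\ee
Here and below, expressions at $\ep=0$ are defined by continuity. Let $e_d=(1,-1)/\sqrt2$ and $e_g=(1,1)/\sqrt2$. We write $u\cdot w=u^Tw$ and $u\wedge w=u^TJw$, so that $e_d\wedge e_g=1$.

\begin{lemma}\label{L0}
At $\om=0$ there are real solutions $\chi_d=e^{-S}f_d$ and $\chi_g=e^{S}f_g$ with $\chi_d\wedge\chi_g=1$ and the following properties. For $x\le1$, $|f_d|+|f_g|\le Cx^{-|m|}$. For $1\le\Lambda\le x$,
\be\label{frame}
f_d=e_d+O(x^{-p}),\qquad f_g=e_g+\tau(x)e_d+O(x^{-p}),\qquad
|\tau(x)|\le C\Lambda^{-p}+Ce^{-2(S(x)-S(\Lambda))}.
\ee
The boundary data $C_{1d},C_{2d},C_{1g},C_{2g}$ of these solutions are analytic in $k$. They and their $k$-derivatives are continuous in $\ep$.
\end{lemma}

The proof is in Appendix A. The subscripts indicate decay and growth towards the horizon. We expand the in-going solution in this basis and define the self-energy by
\be\label{defSigma}
\psi=X(x)\chi_d-Y(x)\chi_g,\qquad \Sigma(\om,k)=\frac{Y(0)}{X(0)} .
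\ee
The flux $\im(\bar XY)=\frac i2\,\bar\psi\wedge\psi$ is conserved and positive, so $\im\Sigma>0$. We then have the exact relations
\be\label{Gexact}
G=-\frac{C_{2d}-\Sigma\,C_{2g}}{C_{1d}-\Sigma\,C_{1g}},\qquad
\im G=\frac{\im\Sigma}{|C_{1d}-\Sigma\,C_{1g}|^2}.
\ee
This is the usual matching structure \cite{FLMV,FP}, arranged so that all the frequency dependence lies in $\Sigma$.

To state the result, define
\be\label{defs}
\nu=\kappa\Big(\frac{\kappa}{|\om|}\Big)^{\frac{\ep}{1-\ep}},\qquad
I=\frac{c_\ep\nu-\kappa}{\ep},\qquad
c_\ep=\frac{\Gamma(\frac32)\,\Gamma(1+\frac{\ep}{2-2\ep})}{\Gamma(\frac32+\frac{\ep}{2-2\ep})},
\ee
\be
N(x)=\int_0^x|\chi_d|^2dx',\qquad E=e^{-2S(1/|\om|)},
\ee
and
\be
F(\nu)=\frac{\pi\nu^{2\nu}e^{-2\nu}}{\Gamma(\nu+\frac12)^2},\qquad
P(\nu)=\frac{\pi\,4^{-\nu}\tan\pi\nu}{\Gamma(\nu+\frac12)^2}-\frac1{1-2\nu}\quad(0\le\nu<\tfrac12).
\ee
We set $P=0$ for $\nu\ge\frac12$. The two poles at $\nu=\frac12$ cancel, so $P$ is bounded. The function $F$ is positive and continuous on $[0,\infty]$, with $F(0)=1$ and $F(\infty)=\frac12$. Also $c_\ep=1+(\log2-1)\ep+O(\ep^2)$.

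\begin{theorem}\label{T}
Assume (\ref{A1}) and (\ref{A2}), and let $\ep_+=\min(p,\frac14)$. Along any sequence with $k\in K$, real $\om\to0$, $\ep\le\ep_+$ and $\liminf\ep\ge0$,
\begin{align}
\im\Sigma&=F(\nu)\,e^{-2I}\,\big(1+o(1)\big),\label{Tim}\\
\re\Sigma&=\om N(1/|\om|)+\sgn(\om)\,P(\nu)\,E+o(|\Sigma|).\label{Tre}
\end{align}
\end{theorem}

Equivalently, for any tolerance there are $\om_0,\ep_0>0$ such that both relative errors are below it whenever $0<|\om|\le\om_0$, $-\ep_0\le\ep\le\ep_+$ and $k\in K$. Note that (\ref{Tim}) controls $\im\Sigma$ even when it is exponentially smaller than $\re\Sigma$.

At $\ep=0$, eq.~(\ref{Tim}) becomes $\pi(|\om|/2)^{2\kappa}/\Gamma(\kappa+\frac12)^2$. At fixed $\ep>0$ it becomes $\frac12e^{-2I}$, with $I$ growing like $|\om|^{-(\beta+\gamma-1)/(\gamma-\beta)}$. Both agree with the known results \cite{IKNT,KL,GRen}.

The proof occupies \S\S3.1--3.4. The map $\psi\to\sigma_1\bar\psi$ sends $(\om,m,q,\Sigma)$ to $(-\om,-m,-q,-\bar\Sigma)$, so we may take $\om>0$. The regimes are distinguished by
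\be
\lambda=\kappa\,\om^{-\ep}=\nu^{1-\ep}.
\ee
It suffices to treat subsequences on which $\lambda\to\lambda_\infty\in[0,\infty]$. If $\lambda_\infty=\infty$, then eventually $\ep>0$, and $\nu\to\infty$. If $\lambda_\infty<\infty$, then $\ep\to0$ and $\nu\to\lambda_\infty$.

\subsection{Matching to the Near-Horizon Region}

We match at $x_\theta=\theta/\om$. The small number $\theta$ is held fixed along the sequence and is sent to zero at the end. Let $\hat Y=e^{2S}Y$ and $\hat h=\hat Y(x_\theta)/X(x_\theta)$.

\begin{lemma}\label{Lm}
If $\theta$ is small enough, $x_\theta\ge1$ and $|\hat h|\le2$, then
\begin{align}
\Sigma&=(1+O(\theta))\,e^{-2S(x_\theta)}\hat h+(1+O(\theta))\,\om N(x_\theta),\label{m1}\\
\im\Sigma&=(1+O(\theta))\,e^{-2S(x_\theta)}\im\hat h .\label{m2}
\end{align}
\end{lemma}

\begin{proof}
For any zero-frequency solution $\chi$ we have $\partial_x(\chi\wedge\psi)=\om\,\chi\cdot\psi$. Normalising $X(x_\theta)=1$, this gives
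\begin{align}
X(x)&=1+\om\int_x^{x_\theta}f_g\cdot(Xf_d-\hat Yf_g)\,dy,\\
\hat Y(x)&=\hat h\,e^{-2(S(x_\theta)-S(x))}+\om\int_x^{x_\theta}e^{-2(S(y)-S(x))}f_d\cdot(Xf_d-\hat Yf_g)\,dy .\label{Yeq}
\end{align}
Let $\varpi=|f_d|^2+|f_g|^2$. Lemma \ref{L0} gives $\om\int_0^{x_\theta}\varpi\le C\theta$. Since $S$ is non-decreasing, Gronwall's inequality bounds $|X|+|\hat Y|$, and then
\be\label{XY}
X(x)=1+O(\theta),\qquad \hat Y(x)=\hat h\,e^{-2(S(x_\theta)-S(x))}+O(\theta).
\ee
Conservation of $\im(\bar XY)$ now gives (\ref{m2}).

Next, $|f_d||f_g|\ge f_d\wedge f_g=1$. Hence $|f_d|\ge c$ for $x\ge1$, and $N(1)\ge c$ by Cauchy--Schwarz. It follows that $\int_0^{x_\theta}e^{-2S}\varpi\le CN(x_\theta)$. Substitute (\ref{XY}) in (\ref{Yeq}) at $x=0$. The term in $\hat Y$ proportional to $\hat h$ contributes $O(\theta)\hat he^{-2S(x_\theta)}$ to the integral. The remaining terms contribute $(1+O(\theta))\om N(x_\theta)$. Dividing by $X(0)$ gives (\ref{m1}).
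\end{proof}

For $x\ge x_\theta$ we use the variable $s=\om x$, in which
\be\label{scaled}
\partial_s\psi=\big[W\sigma_1-J+\tilde R\big]\psi,\qquad W=\lambda s^{\ep-1}=(\nu/s)^{1-\ep},\qquad
\int_\theta^\infty|\tilde R|\,ds\le C(\om/\theta)^p .
\ee
Write $\psi\propto e_d-h(s)e_g$. The in-going condition is $h(\infty)=i$.

Along our sequence $x_\theta\to\infty$ and $\liminf\ep\ge0$. Therefore $S(x_\theta)-S(\Lambda)\to\infty$ for each fixed $\Lambda$, and (\ref{frame}) shows that $(f_d,f_g)\to(e_d,e_g)$ at $x_\theta$. So $\hat h$ is the image of $h(\theta)$ under a real M\"obius map which tends to the identity. Whenever $h(\theta)$ is bounded,
\be\label{hh}
\hat h=h(\theta)+o(1),\qquad \im\hat h=(1+o(1))\im h(\theta).
\ee

\subsection{Case $\lambda\to\infty$}

Here the turning point $s=\nu$ lies behind a long barrier. In Appendix C we show, uniformly for $0<\ep\le\ep_+$, that
\be\label{wkb}
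h(\theta)\to0,\qquad \im h(\theta)=\tfrac12e^{-2\xi(\theta)}(1+o(1)),\qquad \xi(s)=\int_s^\nu\sqrt{W^2-1}\,ds' .
\ee
The substitution $u=W^{-2}$ turns $\xi(0)$ into a Beta function, and gives $\xi(0)=c_\ep\nu/\ep$. Since $S(x_\theta)=(\lambda\theta^\ep-\kappa)/\ep$, we find
\be
S(x_\theta)+\xi(\theta)=I+\int_0^\theta\big(W-\sqrt{W^2-1}\big)ds=I+O(\theta/\lambda).
\ee
Together with (\ref{m2}), (\ref{hh}) and $F(\infty)=\frac12$, this proves (\ref{Tim}) in this case.

\subsection{Case $\lambda\to\lambda_\infty<\infty$}

Now $\ep\to0$. The limiting equation has $W=\lambda_\infty/s$ and $\tilde R=0$, so that $h'=2\lambda_\infty h/s-1-h^2$. By the recurrence relations for Hankel functions, its in-going solution is
\be
h_\infty(s)=\frac{H^{(1)}_{\lambda_\infty-1/2}(s)}{H^{(1)}_{\lambda_\infty+1/2}(s)} .
\ee
We have $|h_\infty|\le1$, because $|H^{(1)}_\mu(s)|$ increases with $|\mu|$ by Nicholson's formula. In Appendix B we show that $h(\theta)\to h_\infty(\theta)$.

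The Wronskian of the Bessel functions gives, as $\theta\to0$,
\be\label{imh}
\im h_\infty(\theta)=\frac{2}{\pi\theta\,|H^{(1)}_{\lambda_\infty+1/2}(\theta)|^2}\sim\frac{\pi(\theta/2)^{2\lambda_\infty}}{\Gamma(\lambda_\infty+\frac12)^2}.
\ee
Along the sequence,
\be\label{IS}
I-S(x_\theta)=\lambda\,\frac{c_\ep\lambda^{\ep/(1-\ep)}-\theta^\ep}{\ep}\;\longrightarrow\;\lambda_\infty\log\frac{2\lambda_\infty}{e\,\theta}.
\ee
This includes the case $\lambda_\infty=0$, where the limit is zero, since $\lambda|\lambda^u-1|/|u|\le\lambda^{1-|u|}|\log\lambda|$ for $\lambda\le1$. Insert (\ref{imh}) and (\ref{IS}) in (\ref{m2}). The powers of $\theta$ cancel, and letting $\theta\to0$ gives $e^{2I}\im\Sigma\to F(\lambda_\infty)$. This completes the proof of (\ref{Tim}).

Eq.~(\ref{IS}) holds for $\theta=1$ as well. For bounded $\lambda$ we can therefore also write
\be\label{imE}
\im\Sigma=\frac{\pi\,4^{-\nu}}{\Gamma(\nu+\frac12)^2}\,E\,(1+o(1)).
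\ee

\subsection{The Real Part}

Abbreviate $N=N(1/\om)$. Since $S$ is non-decreasing and $|f_d|\ge c$ for $x\ge1$, we have $E\le C\om N$.

Suppose first that $\lambda_\infty<\frac12$. Then $e^{-2S(s/\om)}/E\to s^{-2\lambda_\infty}$ and $|f_d(s/\om)|\to1$, uniformly for $\theta\le s\le1$. So (\ref{m1}) becomes
\be
\Sigma-\om N=E\Big[(1+O(\theta))\,\theta^{-2\lambda_\infty}h_\infty(\theta)-\int_\theta^1s^{-2\lambda_\infty}ds+o(1)\Big]+O(\theta)\,\om N .
\ee
The small argument form of the Hankel functions gives
\be
\lim_{\theta\to0}\theta^{-2\lambda_\infty}h_\infty(\theta)=\frac{\pi\,4^{-\lambda_\infty}(\tan\pi\lambda_\infty+i)}{\Gamma(\lambda_\infty+\frac12)^2}.
\ee
Hence $\re\Sigma=\om N+P(\nu)E+o(\om N)$. By (\ref{imE}), $\im\Sigma\ge cE$. These two facts imply $|\Sigma|\ge c\,\om N$, and (\ref{Tre}) follows.

Now suppose that $\frac12\le\lambda_\infty\le\infty$. For any fixed $0<\theta'<\theta$, eventually
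\be
\om N(x_\theta)\,e^{2S(x_\theta)}\ge c\int_{\theta'}^\theta\exp\Big[2\lambda\,\frac{\theta^\ep-s^\ep}{\ep}\Big]ds .
\ee
If $\lambda_\infty=\infty$ the integral diverges along the sequence. Otherwise it tends to $\int_{\theta'}^\theta(\theta/s)^{2\lambda_\infty}ds$, which diverges as $\theta'\to0$. In both cases $e^{-2S(x_\theta)}=o(\om N)$. The first term of (\ref{m1}), the difference $\om N-\om N(x_\theta)$ and the term $P(\nu)E$ are all $O(e^{-2S(x_\theta)})$. Therefore $\Sigma=\om N(1+o(1))$, and (\ref{Tre}) holds. This proves Theorem \ref{T}.

\subsection{Case $\beta+\gamma<1$ at Zero Frequency}

The same lemmas give an exact result at any fixed $\ep<0$, whether or not it is small.

\begin{proposition}\label{P}
For $\ep<0$ the limit $\tau_\infty=\lim_{x\to\infty}\tau(x)$ exists, and
\be\label{S0}
\lim_{\om\to0}\Sigma=\frac{i\,e^{-2\kappa/|\ep|}}{1+i\tau_\infty}.
\ee
Moreover $\tau_\infty\to0$ as $\ep\to0^-$, uniformly for $k\in K$. For every $k>0$, $G(0,k)$ is finite and $\im G(0,k)>0$.
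\end{proposition}

\begin{proof}
The existence of $\tau_\infty$ is shown in Appendix A. It tends to zero by (\ref{frame}), because $S(\infty)-S(\Lambda)=\kappa\Lambda^\ep/|\ep|$.

As $\om\to0$ we have $\lambda\to0$, so $h(\theta)\to i$ by Lemma \ref{Lin} of Appendix B. By (\ref{frame}), $\hat h/(1-\tau_\infty\hat h)\to i$, that is, $\hat h\to i/(1+i\tau_\infty)$. Now use (\ref{m1}) with $\om N(x_\theta)\le C\theta$, and let $\theta\to0$. This gives (\ref{S0}). The last claim follows from (\ref{Gexact}), since $(C_{1d},C_{1g})$ is a non-zero real vector and the limit (\ref{S0}) has positive imaginary part.
\end{proof}

A pole at $\om=0$ was argued in \cite{IKNT} to be absent generically. The proposition shows that no tuning of the background can produce one.

\subsection{The Scaling Limit Near a Fermi Surface}

Suppose that at $\ep=0$ the function $C_{1d}(k)$ has a simple zero. Examples are given in Appendix D. By Lemma \ref{L0} the zero continues to a zero $k_F(\ep)$ for small $\ep$ of either sign. Put $\kappa_F=v_0k_F$ and $\eta=\kappa_F(0)$. This is the exponent called $\eta$ in \cite{IKNT}. Since $C_{1d}C_{2g}-C_{2d}C_{1g}=1$, we have $C_{1g}\ne0$ near $k_F$, and (\ref{Gexact}) can be written as
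\be\label{GF}
G=-\frac{C_{2g}}{C_{1g}}+\frac{Z_0(k)}{\mathcal E(k)-\Sigma(\om,k)},\qquad Z_0=\frac1{C_{1g}^2},\qquad\mathcal E=\frac{C_{1d}}{C_{1g}} .
\ee
Both $Z_0(k_F)$ and $\mathcal E'(k_F)$ have finite non-zero limits as $\ep\to0$.

Now take $k\to k_F(0)$ and $\ep\to0^\pm$, with
\be
y=|\ep|\log(1/|\om|)>0
\ee
held fixed. Then $\nu\to\eta e^{\pm y}$, and Theorem \ref{T} gives
\be\label{scal}
|\ep|\log\im\Sigma\to-2\eta\,|e^{\pm y}-1|,\qquad
\frac{\im\Sigma(\rho\,\om)}{\im\Sigma(\om)}\to\rho^{\,2\eta e^{\pm y}}\quad(\rho>0\text{ fixed}).
\ee
Over any fixed number of decades the width is thus a power law. Its exponent $2\nu$ increases towards low energy when $\ep>0$ and decreases when $\ep<0$.

To find the real part, substitute $x=e^{u/|\ep|}$:
\be\label{lap}
\int_1^{1/|\om|}e^{-2S}dx=\frac1{|\ep|}\int_0^ye^{\Phi_\pm(u)/|\ep|}du,\qquad
\Phi_\pm(u)=u\mp2\kappa\,(e^{\pm u}-1).
\ee
Note that $E/|\om|=e^{\Phi_\pm(y)/|\ep|}$ and $\Phi_\pm'(y)=1-2\lambda$. If the integral (\ref{lap}) diverges in the limit, then $N(1/|\om|)$ is asymptotic to it, because $|\chi_d|^2=e^{-2S}(1+O(x^{-p}))$.

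In particular, suppose that the limiting function $\Phi_\pm$ has its strict maximum on $[0,y]$ at $u=y$, with positive slope there. Then $|\om|N\sim E/(1-2\nu)$. By (\ref{Tre}) and (\ref{imE}),
\be\label{nfl}
\Sigma=\big(\sgn(\om)\tan\pi\nu+i\big)\,\im\Sigma\,(1+o(1)).
\ee
This is the form of a non-Fermi liquid without quasi-particles, with the running exponent $\nu<\frac12$.

\subsection{The Transition from the Side $\beta+\gamma>1$}

At fixed $0<\ep\le\ep_+$, Theorem \ref{T} gives $\Sigma/\om\to N(\infty)<\infty$. The singular part of (\ref{GF}) is then, to leading order, $-Z/(\om-v_F(k-k_F))$, with
\be
Z=\frac{Z_0(k_F)}{N(\infty)},\qquad v_F=\frac{\mathcal E'(k_F)}{N(\infty)} .
\ee
Their behaviour as $\ep\to0^+$ follows from (\ref{lap}) with $y=\infty$. The function $\Phi_+$ is concave. For $2\kappa<1$ it has its maximum $2\kappa-1-\log2\kappa$ at $u=-\log 2\kappa$, where $\Phi_+''=-1$. Laplace's method gives, for $2\eta<1$,
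\be\label{Z}
\frac{Z}{Z_0}=\frac{v_F}{\mathcal E'}\sim\sqrt{\frac{\ep}{2\pi}}\;\exp\Big[-\frac{2\kappa_F-1-\log2\kappa_F}{\ep}\Big].
\ee
In the marginal case, $2\kappa_F=1+o(\sqrt\ep)$, half of the Gaussian contributes and
\be\label{Zm}
\frac{Z}{Z_0}=\frac{v_F}{\mathcal E'}\sim\sqrt{\frac{2\ep}{\pi}} .
\ee
For $2\eta>1$ we use $S\ge\kappa\log x$ and dominated convergence. These show that $N(\infty)$ tends to its finite value $N_0$ in the critical background, so $Z$ and $v_F$ have non-zero limits.

When $2\eta<1$ the quasi-particles exist only at very low energy. For $y<-\log2\eta$ the self-energy has the form (\ref{nfl}). For $y>-\log2\eta$ we have $\nu>\frac12$, the maximum of $\Phi_+$ lies inside the range of integration, and $\Sigma\sim\om N(\infty)$. To exponential accuracy the coherence scale is $(2\eta)^{1/\ep}$.

\subsection{The Transition from the Side $\beta+\gamma<1$}

Define
\be\label{Delta}
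\Delta=e^{-2\kappa_F/|\ep|}.
\ee
Set $k=k_F+w\Delta/\mathcal E'(k_F)$ with $w$ fixed. Then $(\kappa-\kappa_F)/\ep\to0$ as $\ep\to0^-$, and Proposition \ref{P} gives
\be
\Delta\,G(0,k)\to\frac{Z_0}{w-i}.
\ee
The Fermi surface is replaced by a Lorentzian in momentum, of half-width $\Delta/|\mathcal E'|$. The constant left open in \cite{IKNT} therefore vanishes faster than any power of $\ep$.

At non-zero frequency, \S3.5 of \cite{IKNT} takes the width to be this constant plus a multiple of $\om^{2\eta}$. That form would give $-2\eta\min(1,y)$ for the first limit in (\ref{scal}). The correct value is $-2\eta(1-e^{-y})$, which is strictly larger for every $y>0$.

This changes the energy at which quasi-particles disappear. The function $\Phi_-$ is convex and vanishes at $u=0$. For $2\eta\le1$ it is increasing in the limit, so (\ref{nfl}) holds for all $y>0$. For $2\eta>1$ it has one positive zero $y_*$, given by
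\be
y_*=2\eta\,(1-e^{-y_*}).
\ee
If $y<y_*$, convexity gives $\Phi_-(u)\le-cu$ on $[0,y]$. Dominated convergence then gives $N(1/|\om|)\to N_0$, while $E/|\om|\to0$. So $\Sigma\sim\om N_0$, and the quasi-particles of the critical background are intact. If $y>y_*$, the end point dominates (\ref{lap}) and (\ref{nfl}) holds.

The running exponent at $y_*$ is $\nu_*=\eta e^{-y_*}=\eta-y_*/2$. The quasi-particles thus disappear at
\be\label{omc}
\om_c=\exp\Big[-\frac{2(\eta-\nu_*)+o(1)}{|\ep|}\Big],\qquad
\nu_*e^{-2\nu_*}=\eta\,e^{-2\eta},\qquad \nu_*<\tfrac12 .
\ee
This scale is exponentially larger than $\Delta$. Just below it the system is a non-Fermi liquid with exponent $\nu_*$. Since $\nu_*$ is strictly less than $\frac12$, no marginal Fermi liquid regime separates the two behaviours.

\section{Conclusions}

\subsection{Results}

We have determined the two-point function of \cite{IKNT} at small real frequency in a full neighbourhood of the transition on the line $\alpha=\delta$.

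\begin{itemize}
\item The self-energy is given by Theorem \ref{T}, uniformly in $\ep$. It is governed by a running exponent which obeys $d\log\nu/d\log(1/|\om|)=\ep/(1-\ep)$.

\item For $\beta+\gamma<1$ there is no Fermi surface pole at any $k>0$. The zero-frequency width vanishes at the transition with the essential singularity (\ref{Delta}).

\item For $\beta+\gamma>1$ the residue and Fermi velocity vanish at the transition according to (\ref{Z}) if $2\eta<1$, and according to (\ref{Zm}) in the marginal case. They stay finite if $2\eta>1$.

\item For $2\eta>1$ quasi-particles persist on the side $\beta+\gamma<1$, down to the energy (\ref{omc}).
\end{itemize}

\subsection{Discussion}

These results have a simple interpretation in the semi-holographic picture \cite{FP}. The ratio $Z/Z_0$ is the inverse norm of the bulk state $\chi_d$. When $2\eta<1$ and $\ep$ is small and positive, almost all of that norm lies deep in the throat, where $\kappa x^\ep=\frac12$. The local speed of light is very small there, so the quasi-particle is heavy and overlaps little with the boundary operator. When $\ep<0$ the barrier has a finite total strength $\kappa/|\ep|$, and $\Delta$ is the probability of tunnelling through all of it.

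The analysis has some limitations. It concerns a probe fermion in classical gravity at zero temperature. The exponentially small widths may be masked by $1/N$ corrections, and the singularities we find are in the fermion correlator and not in the leading thermodynamics. On the Fermi liquid side the theorem covers only $\ep\le\ep_+$. We have not obtained a rate for the error terms, nor located poles at complex frequency.

The restriction $|m|<\frac12$ was used only for integrability at $x=0$. For other masses the theorem holds with $\Sigma$ defined at $x=1$ and $N$ integrated from there. The proof uses little beyond the form (\ref{split}), so it also applies in other dimensions and with additional couplings which obey the same bounds. It would be interesting to include a temperature, and to approach the branch $\alpha=-\delta$, where the mass and charge terms are no longer integrable.

\appendix

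\section{The Zero-Frequency Solutions}

We prove Lemma \ref{L0}. Let $\Pi_d,\Pi_g$ be the orthogonal projections on $e_d,e_g$, so that $\sigma_1=\Pi_g-\Pi_d$. For $x\ge1$ define $f_d$ by
\be
f_d(x)=e_d-\int_x^\infty\big[\Pi_d+e^{-2(S(y)-S(x))}\Pi_g\big]R(y)f_d(y)\,dy .
\ee
The matrix in brackets has norm at most one. The Neumann series therefore converges uniformly, and $f_d=e_d+O(x^{-p})$. Differentiation shows that $e^{-S}f_d$ solves (\ref{split}) at $\om=0$. We have $|f_d|\ge\frac12$ at some fixed large $x$, and propagating back over a bounded interval gives $|f_d(1)|\ge c$.

Let $\chi_g$ be the solution with $\chi_g(1)=-Jf_d/(f_d\cdot f_d)$ at $x=1$. Then $\chi_d\wedge\chi_g=1$, and
\be
f_g'=-2S'\,\Pi_df_g+Rf_g .
\ee
It follows that $|f_g|'\le|R||f_g|$, so $f_g$ is bounded. The relation $f_d\wedge f_g=1$ gives $e_g\cdot f_g=1+O(x^{-p})$. The other component, $\tau=e_d\cdot f_g$, satisfies $\tau'=-2S'\tau+O(x^{-1-p})$. Integrating from $\Lambda$ gives (\ref{frame}). For $\ep<0$ the derivative $\tau'$ is integrable, so $\tau_\infty$ exists.

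On $(0,1]$, eq.~(\ref{A1}) shows that $x^{m\sigma_3}\psi$ satisfies a linear equation with coefficients $O(x^{-2|m|})$. These are integrable, so the boundary data exist and the stated bound holds.

The same estimates hold for complex $k$ near $K$. Each term of each Neumann series is analytic in $k$, and is continuous in $\ep$ by dominated convergence. Uniform convergence and Cauchy's formula give the last claim of the lemma.

\section{The In-Going Solution}

Let $\dist$ denote hyperbolic distance in the upper half plane.

\begin{lemma}\label{Lin}
In (\ref{scaled}), let $W$ decrease to zero and let $\tilde R$ be real, traceless and integrable. There is exactly one solution with $h(\infty)=i$. It has $\im h>0$, and if $W(T)\le\frac12$ then
\be
\dist(h(T),i)\le C\Big(W(T)+\int_T^\infty|\tilde R|\,ds\Big).
\ee
\end{lemma}

\begin{proof}
We use the standard fact that the propagator $U(s,s')$ of a real traceless system acts on $h$ by hyperbolic isometries. The equation for $h$ is
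\be
h'=2Wh-1-h^2+O\big(|\tilde R|(1+|h|^2)\big).
\ee
For $s\ge T$ the curve $h_*=W+i\sqrt{1-W^2}$ has $\im h_*\ge\sqrt3/2$. It solves this equation up to a residual $O(|W'|+|\tilde R|)$. Hence the curve $s\mapsto U(T,s)h_*(s)$ has hyperbolic speed $O(|W'|+|\tilde R|)$, and so has finite length. Its limit defines $h(T)$ and obeys the bound. Applying the bound at later points shows that $h\to i$. Two solutions tending to $i$ remain at a constant distance, which must be zero.
\end{proof}

We can now justify the limit used in \S3.3. Fix a large $T$. Both $h(T)$ and $h_\infty(T)$ lie within $C\lambda_\infty/T+o(1)$ of $i$. On $[\theta,T]$ the coefficients of (\ref{scaled}) converge in $L^1$, so the propagators converge. Since they are isometries,
\be
\limsup\,\dist\big(h(\theta),h_\infty(\theta)\big)\le 2C\lambda_\infty/T .
\ee
Letting $T\to\infty$ gives $h(\theta)\to h_\infty(\theta)$.

\section{The Turning Point at Large $\nu$}

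We prove (\ref{wkb}), first setting $\tilde R=0$. Let $y=s/\nu$, so that $W=y^{\ep-1}$, and define
\be
\rho=\int_y^1(1+W)\,dy',\qquad Q=\frac{W-1}{W+1}.
\ee
The components of $\psi$ then satisfy
\be
\partial_\rho^2\psi_2=\nu^2Q\,\psi_2,\qquad \psi_1=-\nu^{-1}\partial_\rho\psi_2 .
\ee
Here $|Q|<1$, and $Q/\rho$ is positive and smooth.

We use Theorem 3.1 of Chapter 11 of \cite{Olver}, in the following form. Define $\zeta$, with the sign of $\rho$, by $\frac23|\zeta|^{3/2}=|\int_0^\rho|Q|^{1/2}d\rho|$. Put $\hat Q=Q/\zeta$ and $\mathsf X=\nu^{2/3}\zeta$, and let
\be
\mathcal V=\int\Big|\,|Q|^{-1/4}\partial_\rho^2|Q|^{-1/4}-\frac{5|Q|^{1/2}}{16|\zeta|^3}\Big|\,d\rho .
\ee
If $\mathcal V\le\nu$, there are real solutions
\be
w_1=\hat Q^{-1/4}\big[{\rm Bi}(\mathsf X)+r_1\big],\qquad w_2=\hat Q^{-1/4}\big[{\rm Ai}(\mathsf X)+r_2\big],
\ee
whose remainders satisfy
\be
(1+|\mathsf X|)^{1/4}|r_j|+\frac{|\partial_\rho r_j|}{\nu^{2/3}\hat Q^{1/2}(1+|\mathsf X|)^{1/4}}\le\frac{C\mathcal V}{\nu}\,e^{\pm\xi}.
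\ee
The upper sign applies to $j=1$. Here $\xi=\frac23\max(\mathsf X,0)^{3/2}$, which is the function in (\ref{wkb}), extended by zero for $s\ge\nu$.

We check that $\mathcal V$ is bounded uniformly for $0<\ep\le\frac14$.
\begin{itemize}
\item On $\frac12\le y\le2$, $Q$ is jointly analytic in $\rho$ and $\ep$ with a simple zero. The integrand is $O(|\rho|^{-1/2})$ uniformly.
\item Elsewhere $|Q|\ge c$, and the second term contributes $\frac5{16}\int|\zeta|^{-5/2}d\zeta\le C$.
\item For $y\ge2$ we have $\partial_\rho Q=O(y^{\ep-2})$, $\partial_\rho^2Q=O(y^{\ep-3})$ and $|d\rho|\le2dy$. The first term is integrable.
\item For $y\le\frac12$ we have $\partial_\rho Q=O(y^{1-2\ep})$, $\partial_\rho^2Q=O(y^{1-3\ep})$ and $|d\rho|\le2y^{\ep-1}dy$. The first term contributes at most $C\int_0^{1/2}y^{-2\ep}dy$.
\end{itemize}
The same bounds show that $\hat Q$ and $\partial_\rho\log\hat Q$ are uniformly bounded.

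Form the real spinors $u_j=\sqrt\pi\,\nu^{1/6}(-\nu^{-1}\partial_\rho w_j,\,w_j)$. The asymptotics of the Airy functions give three facts. First, for all $s$,
\be\label{ub}
|u_1|\le C\nu^{1/6}e^{\xi},\qquad|u_2|\le C\nu^{1/6}e^{-\xi}.
\ee
Second, for large $s$ the combination $u_1+iu_2$ equals a phase times $(1,-i)$, up to $O(1/\nu)$. In particular $u_1\wedge u_2=-1+O(1/\nu)$. Third, at $s=\theta$ we have $Q\to1$ and $\xi\to\infty$, so that
\be\label{ut}
u_1=-\sqrt2\,e^{\xi}\big(e_d+o(1)\big),\qquad u_2=O(e^{-\xi}).
\ee

Now restore $\tilde R$. Write the in-going solution as $\psi=c_1(s)u_1+c_2(s)u_2$, and also as $\psi=\mathsf a(s)(e_d-he_g)$. Normalise the conserved flux $|\mathsf a|^2\im h$ to one. The $c_j$ have limits at infinity because $\tilde R$ is integrable. By the second fact, $(c_1,c_2)(\infty)=(1,i)+O(1/\nu)$ after a choice of phase.

Let $D=|c_1|+e^{-2\xi}|c_2|$. Variation of constants and (\ref{ub}) give
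\be
|c_1'|+e^{-2\xi}|c_2'|\le C\nu^{1/3}|\tilde R|\,D .
\ee
Because $\xi$ is non-increasing in $s$,
\be
|c_1(s)-c_1(\infty)|+e^{-2\xi(s)}|c_2(s)-c_2(\infty)|\le C\nu^{1/3}\int_s^\infty|\tilde R|\,D\,ds' .
\ee
Since $\ep\le\min(p,\frac14)$, we have $\nu\le C\om^{-4p/3}$. Hence $\nu^{1/3}\int_\theta^\infty|\tilde R|\le C\theta^{-p}\om^{5p/9}\to0$. Gronwall's inequality gives $c_1(\theta)\to1$ and $e^{-2\xi(\theta)}c_2(\theta)\to0$.

By (\ref{ut}), $\psi(\theta)=-\sqrt2\,e^{\xi(\theta)}(e_d+o(1))$. Therefore $h(\theta)\to0$, and
\be
\im h(\theta)=|\mathsf a(\theta)|^{-2}=\tfrac12e^{-2\xi(\theta)}(1+o(1)).
\ee

\section{Explicit Backgrounds with a Fermi Surface}

Here we show that the assumptions can be met. We use the familiar device of choosing the metric and reconstructing the potential. With $A_t'=Q_e/(fb^2)$, the Einstein equations of \cite{IKNT} are equivalent to
\be\label{ein}
b''/b=-\phi'^2,\qquad (a^2b^2)''=-2Vb^2,\qquad \big(b^4(v^2)'\big)'=4Q_eA_t' .
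\ee
The dilaton equation follows from the Bianchi identity wherever $\phi'\ne0$.

Let $w=r/(1+r)$ and $\ell=\gamma-\beta$, and take
\begin{gather}
b=(1+r)w^\beta,\qquad v^2=w^{2\ell}\big[(\ell+1)(2\ell+1)-4\ell(\ell+1)w+\ell(2\ell+1)w^2\big],\nonumber\\
A_t=\mu\,w^{2\beta+2\gamma-1},\qquad \phi=-\frac{2(\alpha+\delta)}{4+(\alpha+\delta)^2}\log w .
\end{gather}
The first equation in (\ref{ein}) holds, both sides being $-\beta(1-\beta)/(r(1+r))^2$. Next, $dv^2/dw=2\ell(\ell+1)(2\ell+1)w^{2\ell-1}(1-w)^2$. So $b^4(v^2)'$ is a constant multiple of $A_t$, and the third equation fixes $Q_e$. Maxwell's equation gives $f\propto w^{2-4\beta-2\gamma}=e^{2\alpha\phi}$, and $\mu>0$ can be chosen to make the coefficient one.

The second equation defines $V$ as a function of $w$, and hence of $\phi$. It is analytic at $\phi=0$, where it equals $-6$. As $w\to0$ it is asymptotic to a negative multiple of $e^{2\delta\phi}$. At $\beta=\frac14$, $\gamma=\frac34$ the solution is the extremal brane of \cite{GR}. The family satisfies (\ref{nh}) with $n=1$, and so satisfies the assumptions of \S2.2 near any point of the critical line.

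It remains to exhibit a simple zero of $C_{1d}$ at $\ep=0$. Take $m=0$ and $q\ge0$, and let $\vartheta(x)$ be the polar angle of $\chi_d$. It obeys
\be
\partial_x\vartheta=kv\cos2\vartheta+qA_t,\qquad\vartheta(\infty)=-\pi/4 .
\ee
It is analytic in $(k,q)$ by the argument of Appendix A, and it is constant in $x$ when $q=0$. The identity $\partial_x(\chi_d\wedge\partial_q\chi_d)=A_t|\chi_d|^2$ shows that $\partial_q\vartheta<0$. Consequently
\be
\vartheta(0)\le-\frac\pi4+\int_0^1(kv-qA_t)\,dx ,
\ee
which tends to $-\infty$ with increasing $q$. For each $k>0$ there is thus a unique $q(k)$, analytic in $k$, at which $\vartheta(0)=-\pi/2$. At this charge $C_{1d}=0$.

If $qA_t<kv$ everywhere, then $\partial_x\vartheta<0$ whenever $\vartheta=-\pi/2$, and the angle could not rise from $-\pi/2$ to $-\pi/4$. Hence $q(k)\ge k/\sup(A_t/v)$. The supremum is finite because $\ell<1$, so $q(k)$ is not constant. Its derivative therefore vanishes only at isolated points. At all other points $\partial_k\vartheta(0)=-q'(k)\,\partial_q\vartheta(0)\neq0$, and the zero is simple. Every $\eta=v_0k>0$ outside a discrete set is realised in this way, including values on both sides of $\frac12$.

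\end{document}
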